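\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wass}{\mathscr W}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\title[A short proof of the topological mean-field limit]
{A short proof of the mean-field limit for topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the mean-field limit for the topological
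  Cucker--Smale model, a theorem of Benedetto, Caglioti and Rossi.
  An elementary inequality on ranks shows that the force obeys
  Dobrushin's Lipschitz estimate as soon as one of the two measures
  has a bounded, compactly supported density.
  The limit then follows from a single Gronwall argument, with an error
  linear in the initial Wasserstein distance instead of its square root.
\end{abstract}

\maketitle

\section{Introduction}

A large system of weakly interacting particles is expected to be
described by a kinetic equation, in which a typical particle moves in
the average field of the others. For Lipschitz pair forces this is a
classical theorem \cite{BH,Dob,Neu}. Dobrushin's proof \cite{Dob} needs
only that the force be Lipschitz both in the point where it acts and,
for the Wasserstein distance, in the measure that generates it.

For discontinuous forces this property fails in general. The model case
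is the one-dimensional Vlasov--Poisson equation. It was derived from
particles by Trocheris \cite{Tro}, and later in a simpler way by Hauray
\cite{Hau}, who proved a stability estimate in which only one of the two
solutions is required to have a bounded density. Hauray's method has
been extended to systems with noise \cite{HS} and to swarming models
with sharp sensitivity regions \cite{CCHS}.

A different kind of discontinuity arises in the study of flocks.
Observations of starlings \cite{Bal} indicate that the influence of one
bird on another is set by its place in the list of neighbors ordered by
distance. Such an interaction is called topological. It is not a pair
interaction, because a rank depends on the whole configuration.
Haskovec \cite{Has} introduced the topological version of the
Cucker--Smale model \cite{CS} and obtained the mean-field limit after
smoothing the ranks. Stochastic models with jumps are treated in
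\cite{DP,DPR}.

The limit for the model without smoothing is due to Benedetto, Caglioti
and Rossi \cite{BCR}. Following Trocheris, they control the ranks by
the discrepancy, the largest difference between the masses that two
measures give to a ball. Their proof uses a dual formula for the
discrepancy, regularizations of radial test functions, two comparison
inequalities, and an auxiliary $N$-agent system with its own stability
estimate. The later work of Benedetto, Paul and Rossi \cite{BPR} on
propagation of chaos rests on the same comparison inequalities, and its
bound on the force \cite[Lemma~1]{BPR} still contains a discrepancy
term. Here we show that this term can be dropped. Dobrushin's argument
then applies directly, and none of these tools is needed.

\medskip

We now describe the model and the results. The states
$Z_i=(X_i,V_i)\in\R^d\times\R^d$ of $N$ agents, $d\ge1$, evolve by
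\begin{equation}
  \label{eq:agents}
  \dot X_i=V_i,\qquad
  \dot V_i=\frac1N\sum_{j=1}^N K(m_{ij})\,(V_j-V_i),
\end{equation}
where
\[
  m_{ij}=\frac1N\,\#\bigl\{k:\ |X_k-X_i|\le|X_j-X_i|\bigr\}
\]
is the rank of $j$ as seen from $i$. The function
$K\colon[0,1]\to[0,+\infty)$ is Lipschitz, and we set
$\gamma=\int_0^1K(s)\de s$. For a probability measure $\mu$ on
$\R^d\times\R^d$ with finite first moment, let
\begin{align*}
  M[\mu](x,s)&=\mu\bigl(\{(y,w):\ |y-x|\le s\}\bigr),\\
  W[\mu](x,v)&=\int K\bigl(M[\mu](x,|y-x|)\bigr)\,(w-v)\de\mu(y,w).
\end{align*}
The force $W[\mu]$ is written $W[S\mu,\mu]$ in \cite{BCR}. The empirical
measure $\mu^N_t=\frac1N\sum_i\delta_{Z_i(t)}$ is to be compared with
the solution of the mean-field equation
\begin{equation}
  \label{eq:kinetic}
  \partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot\bigl(W[f_t]f_t\bigr)=0 .
\end{equation}
Throughout, $T>0$ is fixed, $B_r$ is the closed ball of $\R^d$ with
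center $0$ and radius $r$, and $f_0$ is a bounded probability density
supported in $B_{R_x}\times B_{R_v}$.

The main theorem of \cite{BCR} says that, if $K$ is decreasing and
$\mu_0^N$ is also supported in $B_{R_x}\times B_{R_v}$, then for
$t\in[0,T]$
\begin{equation}
  \label{eq:BCR}
  \wass(f_t,\mu^N_t)\le C(T)\max\Bigl\{\wass(f_0,\mu^N_0),
  \sqrt{\wass(f_0,\mu^N_0)}\Bigr\}.
\end{equation}
Here $\wass$ is the $1$-Wasserstein distance, and $C(T)$ depends only on
$T$, $R_x$, $R_v$, $\|f_0\|_\infty$, $K$ and $d$. We obtain the
following.

\smallskip\noindent
[Prop.~\ref{prop:force}] If $f$ is a bounded density with compact
support, $z$ lies in a fixed bounded set, and $\mu$, $\bar z$ are
arbitrary, then
\[
  |W[f](z)-W[\mu](\bar z)|\le\Lambda\bigl(|z-\bar z|+\wass(f,\mu)\bigr).
\]

\noindent
[Thm.~\ref{thm:existence}] The same inequality gives the existence and
uniqueness of the bounded solution of \eqref{eq:kinetic}, first proved
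in \cite{BCR}.

\smallskip\noindent
[Thm.~\ref{thm:limit}] Every solution of \eqref{eq:agents} satisfies
\[
  \wass(f_t,\mu^N_t)\le C(T)\,\wass(f_0,\mu^N_0).
\]
This implies \eqref{eq:BCR}, and requires neither the monotonicity of
$K$ nor a bound on the support of $\mu_0^N$.

\medskip

The discrepancy bounds the \emph{largest} error in the ranks, but the
force only feels their \emph{average} error. Seen from a given agent,
the ranks are those of a sample of real numbers, the distances. So the
average error is at most the probability that two independent
neighbors are ordered differently in the two systems, which is a
one-dimensional quantity in every dimension $d$. This reduction is our
contribution. The way we bound that probability, inequality
\eqref{eq:swap} below, is borrowed from the treatment of discontinuous
pair forces in \cite{Hau,HS} and \cite[Lemma~2.2]{CCHS}.

The paper is organized in four more sections. Section~\ref{sec:ranks}
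contains the estimate on the force. Section~\ref{sec:agents} fixes the
notion of solution for the agents. Section~\ref{sec:kinetic} deals with
bounded solutions of \eqref{eq:kinetic}, and Section~\ref{sec:limit}
with the limit. The proof of Theorem~\ref{thm:limit} uses only
Lemma~\ref{lem:rank}, Proposition~\ref{prop:force} and
Lemma~\ref{lem:apriori}. Theorem~\ref{thm:existence} and the appendix,
which concern the existence of solutions, are complements. No result of
\cite{BCR} or \cite{BPR} is used.

\section{Ranks and Wasserstein distance}
\label{sec:ranks}

For probability measures $\mu$, $\nu$ on $\R^{2d}$ with finite first
moment,
\[
  \wass(\mu,\nu)=\min\E|\zeta-\bar\zeta|,
\]
where $(\zeta,\bar\zeta)$ runs over the couplings of $\mu$ and $\nu$,
that is, the pairs of random variables with these laws. We use the
following standard facts \cite[Chapters 4--6]{Vil}. The minimum is
attained. It equals the supremum of $\int\phi\de(\mu-\nu)$ over bounded
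$1$-Lipschitz functions $\phi$, which is the definition adopted in
\cite{BCR}. On the probability measures supported in a fixed compact
set, $\wass$ is a complete metric inducing weak convergence.

If a real random variable $a$ has distribution function
$F(s)=\mathbb P(a\le s)$, its rank is $F(a)$. The next lemma compares
the ranks of two variables, only one of which needs to have a density.

\begin{Lemma}
  \label{lem:rank}
  Let $a$ and $b$ be real random variables on the same probability
  space, with distribution functions $F$ and $G$. If $a$ has a density
  bounded by $L$, then
  \[
    \E|F(a)-G(b)|\le 8L\,\E|a-b| .
  \]
\end{Lemma}

\begin{proof}
  Let $(a',b')$ be an independent copy of $(a,b)$, and put
  $\eta=|a-b|$, $\eta'=|a'-b'|$. If $|a-a'|>\eta+\eta'$, then $a-a'$ and
  $b-b'$ are nonzero and have the same sign. Since
  $\eta+\eta'\le\max\{2\eta,2\eta'\}$, it follows that
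  \begin{equation}
    \label{eq:swap}
    \bigl|\ind_{\{a'\le a\}}-\ind_{\{b'\le b\}}\bigr|
    \le\ind_{\{|a-a'|\le2\eta\}}+\ind_{\{|a-a'|\le2\eta'\}} .
  \end{equation}
  The average of $\ind_{\{a'\le a\}}-\ind_{\{b'\le b\}}$ over $(a',b')$
  is $F(a)-G(b)$, and by symmetry the two terms on the right have the
  same expectation. Hence
  \[
    \E|F(a)-G(b)|\le2\,\mathbb P\bigl(|a-a'|\le2\eta\bigr).
  \]
  Given $(a,b)$, the last event asks $a'$ to lie in a fixed interval of
  length $4\eta$, which has probability at most $4L\eta$.
\end{proof}

Averaging is what avoids the square root in \eqref{eq:BCR}. For example,
let $a$ be uniform on $[0,1]$ and $b=\max\{a,h\}$, with $0<h<1$. Then
$\E|a-b|$ and $\E|F(a)-G(b)|$ both equal $h^2/2$, whereas
$\sup|F-G|=h$.

For $Q=B_r\times B_R$ and $H>0$, let $\mathcal P(Q,H)$ be the set of
probability densities supported in $Q$ and bounded by $H$. Writing
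$\omega_d$ for the volume of $B_1$, we put
\begin{equation}
  \label{eq:constants}
  L=d\,\omega_d^2\,(2r)^{d-1}R^dH,\qquad
  \Lambda=\|K\|_\infty+16RL\Lip(K).
\end{equation}

\begin{Proposition}
  \label{prop:force}
  Let $f\in\mathcal P(Q,H)$ and $z\in Q$. For every probability measure
  $\mu$ with finite first moment and every $\bar z\in\R^{2d}$,
  \[
    |W[f](z)-W[\mu](\bar z)|\le\Lambda\bigl(|z-\bar z|+\wass(f,\mu)\bigr).
  \]
\end{Proposition}

\begin{proof}
  Write $z=(x,v)$, $\bar z=(\bar x,\bar v)$ and
  $\delta=|z-\bar z|+\wass(f,\mu)$. Let $(Y,U)$, $(\bar Y,\bar U)$ be an
  optimal coupling of $f$ and $\mu$, and let $F$, $G$ be the
  distribution functions of
  \[
    a=|Y-x|,\qquad b=|\bar Y-\bar x| .
  \]
  Then $F=M[f](x,\cdot)$ and $G=M[\mu](\bar x,\cdot)$, so that
  \begin{equation}
    \label{eq:repr}
    \begin{aligned}
      W[f](z)&=\E\bigl[K(F(a))\,(U-v)\bigr],\\
      W[\mu](\bar z)&=\E\bigl[K(G(b))\,(\bar U-\bar v)\bigr].
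    \end{aligned}
  \end{equation}
  As $|U-v|\le2R$, subtracting gives
  \[
    \begin{aligned}
      |W[f](z)-W[\mu](\bar z)|\le{}&2R\Lip(K)\,\E|F(a)-G(b)|\\
      &+\|K\|_\infty\,\E|(U-v)-(\bar U-\bar v)| .
    \end{aligned}
  \]
  By the triangle inequality, the last expectation and $\E|a-b|$ are
  both at most $\delta$. The density of $Y$ is at most $\omega_dR^dH$
  and $a\le2r$, so, in polar coordinates around $x$, the density of $a$
  is at most $L$. Lemma~\ref{lem:rank} now gives
  $\E|F(a)-G(b)|\le8L\delta$, and the claim follows.
\end{proof}

\section{Agent dynamics}
\label{sec:agents}

The right-hand side of \eqref{eq:agents} jumps when two agents are at
the same distance from a third, so the equations should not be imposed
at every instant.

\begin{Definition}
  \label{def:agents}
  A solution of \eqref{eq:agents} is an absolutely continuous curve
  $(Z_1,\dots,Z_N)\colon[0,T]\to\R^{2dN}$ satisfying \eqref{eq:agents}
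  for almost every $t$.
\end{Definition}

This includes the solutions considered in \cite[Section~3]{BCR}, which
are Lipschitz and for which the force is modified only at isolated
times. We shall not need uniqueness, or any information on the number of
ties. Since $m_{ij}=M[\mu^N_t](X_i,|X_j-X_i|)$, every solution satisfies
\begin{equation}
  \label{eq:agentsW}
  \dot X_i=V_i,\qquad \dot V_i=W[\mu^N_t](Z_i)\qquad\text{for a.e. }t.
\end{equation}

A random variable $\bar\zeta$ with law $\mu^N_t$ can always be written
as $Z_J(t)$, with a label $J$ uniform in $\{1,\dots,N\}$. It suffices to
draw $J$ uniformly among the indices $j$ such that $Z_j(t)=\bar\zeta$.

\section{Bounded solutions of the mean-field equation}
\label{sec:kinetic}

Call a curve $g=(g_t)_{t\in[0,T]}$ \emph{admissible} if it is weakly
continuous and takes values in some $\mathcal P(Q,H)$. The vector field
$(v,W[g_t](x,v))$ then grows at most linearly. By
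Proposition~\ref{prop:force}, in which $Q$ may be enlarged at will, it
is continuous, and locally Lipschitz in $(x,v)$ uniformly in $t$. It
therefore has a flow $\Phi^g_t$ on $[0,T]$. We denote by $\tilde g_t$
the push-forward of $f_0$ by $\Phi^g_t$.

\begin{Definition}
  A bounded weak solution of \eqref{eq:kinetic} with datum $f_0$ is an
  admissible curve $f$ such that $\tilde f=f$.
\end{Definition}

These are the solutions of \cite[Section~4]{BCR}. We first bound their
support and density in terms of the datum.

\begin{Lemma}
  \label{lem:apriori}
  Let $g$ be admissible. Suppose that every $g_t$ is supported in
  $\R^d\times B_{R_v}$, or that $\tilde g=g$. Then, for $t\in[0,T]$,
  \[
    \Phi^g_t(B_{R_x}\times B_{R_v})\subset B_{R_x+tR_v}\times B_{R_v},
    \qquad
    \|\tilde g_t\|_\infty\le\e^{d\gamma t}\|f_0\|_\infty .
  \]
\end{Lemma}

\begin{proof}
  Let $R$ be the least number in $[R_v,+\infty)$ such that every $g_t$
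  is supported in $\R^d\times B_R$. Write $W[g_t]$ as in
  \eqref{eq:repr}. Since $F$ is continuous, $F(a)$ is uniform on
  $[0,1]$, and $\E K(F(a))=\gamma$. Thus
  \[
    W[g_t](x,v)=A_t(x)-\gamma v,\qquad |A_t(x)|\le\gamma R .
  \]
  Along a trajectory $(X_t,V_t)$ starting in $B_{R_x}\times B_{R_v}$ we
  have $V_t=\e^{-\gamma t}V_0+\int_0^t\e^{-\gamma(t-s)}A_s(X_s)\de s$,
  whence
  \[
    |V_t|\le\e^{-\gamma t}R_v+(1-\e^{-\gamma t})R
    \le R-\e^{-\gamma T}(R-R_v).
  \]
  Under the first hypothesis $R=R_v$. Under the second, the right-hand
  side bounds the velocities of $g$ itself, and the minimality of $R$
  again forces $R=R_v$. So $|V_t|\le R_v$ and $|X_t|\le R_x+tR_v$.

  The field $(v,A_t(x)-\gamma v)$ has divergence $-d\gamma$. If $A_t$ is
  smooth, Liouville's formula gives the bound on $\tilde g_t$. In
  general we mollify $A_t$ in $x$. The divergence is unchanged, the
  flows converge locally uniformly, and the bound passes to the weak
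  limit.
\end{proof}

From now on we set
\[
  Q_T=B_{R_x+TR_v}\times B_{R_v},\qquad
  H_T=\e^{d\gamma T}\|f_0\|_\infty,
\]
and $\Lambda_T$ is the constant \eqref{eq:constants} for $Q_T$ and
$H_T$. By the lemma, a bounded weak solution takes values in
$\mathcal P(Q_T,H_T)$, and its trajectories issued from the support of
$f_0$ stay in $Q_T$.

\begin{Theorem}
  \label{thm:existence}
  Equation \eqref{eq:kinetic} has exactly one bounded weak solution on
  $[0,T]$ with datum $f_0$.
\end{Theorem}

\begin{proof}
  The set $\mathcal P(Q_T,H_T)$ is weakly closed. The continuous curves
  in it thus form a nonempty complete metric space for
  \[
    \Delta(g,h)=\sup_{t\le T}\e^{-\lambda t}\,\wass(g_t,h_t),
    \qquad\lambda=2+3\Lambda_T .
  \]
  By Lemma~\ref{lem:apriori}, this space contains all bounded weak
  solutions and is mapped into itself by $g\mapsto\tilde g$. For $g$,
  $h$ in it, the quantity $D(t)=\int|\Phi^g_t-\Phi^h_t|\de f_0$ bounds
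  $\wass(\tilde g_t,\tilde h_t)$, and Proposition~\ref{prop:force} gives
  \[
    D(t)\le\int_0^t\bigl((1+\Lambda_T)D(s)
    +\Lambda_T\wass(g_s,h_s)\bigr)\de s .
  \]
  For $D^*=\sup_{t\le T}\e^{-\lambda t}D(t)$ this yields
  $\lambda D^*\le(1+\Lambda_T)D^*+\Lambda_T\Delta(g,h)$. Hence
  $\Delta(\tilde g,\tilde h)\le D^*\le\frac12\Delta(g,h)$, and the map
  has a unique fixed point.
\end{proof}

\section{The mean-field limit}
\label{sec:limit}

We can now follow Dobrushin \cite{Dob}: we couple the initial data
optimally and let each side move with its own dynamics.

\begin{Theorem}
  \label{thm:limit}
  Let $f_t$ be a bounded weak solution of \eqref{eq:kinetic} with datum
  $f_0$, and let $\mu^N_t$ be the empirical measure of any solution of
  \eqref{eq:agents}. Then, for $0\le t\le T$,
  \[
    \wass(f_t,\mu^N_t)\le\e^{(1+2\Lambda_T)t}\,\wass(f_0,\mu^N_0).
  \]
  In particular \eqref{eq:BCR} holds with $C(T)=\e^{(1+2\Lambda_T)T}$,
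  which depends only on $T$, $R_x$, $R_v$, $\|f_0\|_\infty$, $K$ and $d$.
\end{Theorem}

\begin{proof}
  Let $(\zeta_0,Z_J(0))$ be an optimal coupling of $f_0$ and $\mu^N_0$,
  with $J$ a uniform label as in Section~\ref{sec:agents}. Put
  \[
    \zeta_t=\Phi^f_t(\zeta_0),\qquad D(t)=\E|\zeta_t-Z_J(t)| .
  \]
  The function $D$ is continuous. Since $\zeta_t$ has law $f_t$ and
  $Z_J(t)$ has law $\mu^N_t$, we have $\wass(f_t,\mu^N_t)\le D(t)$, with
  equality at $t=0$.

  By Lemma~\ref{lem:apriori}, $f_t\in\mathcal P(Q_T,H_T)$ and
  $\zeta_t\in Q_T$. So \eqref{eq:agentsW} and
  Proposition~\ref{prop:force} give, for almost every $t$,
  \[
    \begin{aligned}
      |\dot\zeta_t-\dot Z_J(t)|
      &\le|\zeta_t-Z_J(t)|+\bigl|W[f_t](\zeta_t)-W[\mu^N_t](Z_J(t))\bigr|\\
      &\le(1+\Lambda_T)\,|\zeta_t-Z_J(t)|+\Lambda_TD(t).
    \end{aligned}
  \]
  Integrating in time and taking expectations,
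  \[
    D(t)\le D(0)+(1+2\Lambda_T)\int_0^tD(s)\de s ,
  \]
  and Gronwall's lemma ends the proof.
\end{proof}

If the measures $\mu^N_0$ are supported in a common compact set and
converge weakly to $f_0$, then $\wass(f_0,\mu_0^N)\to0$. Therefore
$\mu^N_t$ converges weakly to $f_t$ for every $t\in[0,T]$.

\section*{Appendix: Ties and arbitrary initial data}

In \cite{BCR} the motion of the agents is constructed for almost every
initial configuration. As in \cite{Hau,CCHS}, a differential inclusion
lets one start from any configuration. We check here that
Theorem~\ref{thm:limit} still holds, however the ties are broken.

The lowest rank that $i$ can assign to $j$ by breaking ties is
\[
  m^-_{ij}=\frac1N\Bigl(1+\#\bigl\{k:\ |X_k-X_i|<|X_j-X_i|\bigr\}\Bigr)
  \le m_{ij},
\]
and $m^-_{ij}=m_{ij}$ when there is no tie. A \emph{relaxed solution}
is an absolutely continuous curve which, for almost every $t$, satisfies
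\eqref{eq:agents} with each $m_{ij}$ replaced by some
$\theta_{ij}(t)\in[m^-_{ij},m_{ij}]$.

\smallskip
\emph{Relaxed solutions exist for every initial datum.}
We use Filippov's theorem \cite[\S7]{Fil}: if a set-valued map
$\mathcal F$ on $\R^n$ has nonempty compact convex values, closed graph
and at most linear growth, then $\dot Z\in\mathcal F(Z)$ has a global
absolutely continuous solution from every initial point. In our case
$\mathcal F(Z)$ is an affine image of the product of the compact
intervals $K([m^-_{ij},m_{ij}])$, and it grows at most linearly. Its
graph is closed because $K$ is continuous, $m^-_{ij}$ is lower
semicontinuous and $m_{ij}$ is upper semicontinuous.

\smallskip
\emph{Theorem~\ref{thm:limit} holds for every relaxed solution.}
Inequality \eqref{eq:swap} remains true, with the same proof, when
$\{b'\le b\}$ is replaced by $\{b'<b\}$. Thus the average over $(a',b')$
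of its right-hand side bounds both $|F(a)-G(b)|$ and $|F(a)-G(b^-)|$,
where $G(b^-)$ is the left limit. Consequently Lemma~\ref{lem:rank}
holds with $G(b)$ replaced by any random variable
$\theta\in[G(b^-),G(b)]$.

Fix $i$ and a time $t$ at which the equations hold. In the proof of
Proposition~\ref{prop:force} take $f=f_t$, $\mu=\mu^N_t$ and
$\bar z=Z_i(t)$, and write $(\bar Y,\bar U)=Z_I(t)$ with a uniform label
$I$. Then $\theta=\theta_{iI}(t)$ lies in $[G(b^-),G(b)]$, and
$\dot V_i(t)=\E[K(\theta)(\bar U-\bar v)]$. That proof therefore gives
\[
  |W[f_t](z)-\dot V_i(t)|
  \le\Lambda_T\bigl(|z-Z_i(t)|+\wass(f_t,\mu^N_t)\bigr),
  \qquad z\in Q_T .
\]
This is the only property of the accelerations used in
Section~\ref{sec:limit}.

\end{document}
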